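\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\rep}{{\rm rep}}
\newcommand{\red}{{\rm red}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{\sc Almost split sequences and degenerations of tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional algebra over an algebraically closed field which degenerates to a tame algebra $B$. First, we reduce the one-parameter families of $A$-modules to one-parameter families of $B$-modules without changing the generic dimensions of their morphism spaces. Next, using the bilinear form of an almost split sequence, we show that distinct families have distinct reductions. Thus, in every dimension, $A$ has at most as many one-parameter families as $B$. In particular, if $B$ is domestic or of polynomial growth, then so is $A$. We close with applications to reduction modulo a prime and to initial ideals.
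\end{abstract}

\maketitle

\section*{Introduction}

The indecomposable modules of a given dimension over a tame algebra lie, with finitely many exceptions, in finitely many one-parameter families. The number of these families divides the tame algebras into the domestic ones, those of polynomial growth, and the rest; see \cite{Dro, CB2, Sko}. One of the few general ways to determine a representation type without classifying the modules is to degenerate the algebra. Gabriel proved that an algebra with a representation-finite degeneration is representation-finite; see \cite{Gab}. Geiss proved in 1995 that an algebra with a tame degeneration is tame; see \cite{Gei}, and Crawley-Boevey extended this in order to show that biserial algebras are tame; see \cite{CB3}. The last two results come from the semicontinuity of the number of parameters, which says nothing about the number of families. They leave open whether an algebra with a domestic degeneration is domestic, and likewise for polynomial growth. As far as we know, these questions have not been answered since. The difficulty is that many families could have the same limit.

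\medskip

We shall answer both questions affirmatively, by proving that the number of one-parameter families in any given dimension cannot drop under a degeneration to a tame algebra. More precisely, there is an injection between the sets of generic modules which preserves endolengths and the generic dimensions of morphism spaces. The inequality holds over any noetherian base, including those of mixed characteristic, and requires no flatness. Our main tool is taken from Liu, Ng and Paquette. Building on a bilinear form of Gabriel and Roiter, they recognize an almost split sequence as an extension whose associated linear form vanishes on the radical, and thereby pass almost split sequences from a category to a subcategory; see \cite[(2.2), (2.3), (3.4)]{LNP} and \cite[(9.3)]{GaR}. We apply this test to the first-order difference between two liftings of a module in a homogeneous tube. It shows that the difference is a multiple of the almost split sequence, and this prevents two families from merging. To put ourselves in a position to use the test, we reduce all the families at once, combining the parameter count of \cite{Gei, CB3} with Ribet's method of changing lattices; see \cite[(2.1)]{Rib}.

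\section{Preliminaries}

In this section, $B$ is a finite dimensional algebra over an algebraically closed field $k$. Modules are left modules, and are finite dimensional unless they are called generic. We write $[X,Y]$ for the dimension of $\Hom_B(X,Y)$.

We view an $n$-dimensional module as a point of the affine variety $\rep_n(B)$ of algebra homomorphisms $X:B\to M_n(k)$. A {\it cocycle} of $X$ is a linear map $\eta:B\to M_n(k)$ with $\eta(ab)=X(a)\eta(b)+\eta(a)X(b)$. The {\it coboundaries} $a\mapsto X(a)\theta-\theta X(a)$, with $\theta\in M_n(k)$, form a subspace of dimension $n^2-[X,X]$, and the quotient is $\Ext^1_B(X,X)$. The pushout of $\eta$ along $\gamma\in\End_B(X)$ is represented by the cocycle $\gamma\eta$.

\medskip

Here is the form in which we need the test of \cite{LNP}.

\begin{Lemma}\label{socle}
Let $\delta:0\to H\to E\to H\to 0$ be an almost split sequence, let $k'$ be an extension field of $k$, and put $H'=H\otimes_kk'$. If the annihilator in $\End(H')$ of some $\eta\in\Ext^1_{B\otimes k'}(H',H')$ has codimension at most one, then $\eta\in k'\delta$.
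\end{Lemma}

\noindent{\it Proof.} Choose a linear form $\varphi$ on $\Ext^1_B(H,H)$ with $\varphi(\delta)=1$. By \cite[(2.2)]{LNP}, the form $(\gamma,\zeta)\mapsto\varphi(\gamma\zeta)$ is a non-degenerate pairing between the injectively stable endomorphism algebra of $H$ and $\Ext^1_B(H,H)$. It stays non-degenerate over $k'$. Now $\End(H')=k'\oplus J$, where $J={\rm rad}(\End_B(H))\otimes k'$ is the only maximal left ideal. Hence $J\eta=0$, and also $J\delta=0$. Therefore $\eta-\varphi(\eta)\delta$ pairs to zero with both $J$ and the identity, so it vanishes. This proves the lemma.

\medskip

The group $\GL_n(k)$ acts on $\rep_n(B)$, and the orbit of $X$ has dimension $n^2-[X,X]$. By a {\it stable variety} we mean an irreducible closed $\GL_n(k)$-stable subset $Z$ of some $\rep_n(B)$. Given a second stable variety $Z'$, put
$$e(Z)=\min_{X\in Z}\,[X,X],\quad h(Z,Z')=\min_{X\in Z,\,X'\in Z'}[X,X'],\quad p(Z)=\dim Z-n^2+e(Z).$$
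By semicontinuity, the minima are attained on dense open subsets. A {\it family} over a variety $S$ is a morphism $X:S\to\rep_n(B)$. We denote by $\langle X\rangle$ the closure of $\GL_n(k)\cdot X(S)$. If $S$ is irreducible, this is a stable variety, and we omit the brackets in $e$, $h$ and $p$. The direct sum of families over $S_1,\ldots,S_r$ is always taken as a family over $S_1\times\cdots\times S_r$.

\begin{Lemma}\label{param}
Let $X$ be a family over $S$ with $\langle X\rangle$ irreducible. Then $p(\langle X\rangle)\le\dim S$. Equality holds if $S$ is irreducible and each isomorphism class occurs only finitely often in $X$.
\end{Lemma}

\noindent{\it Proof.} Replacing $S$ by a suitable component, we may assume it irreducible. The map $\GL_n(k)\times S\to\langle X\rangle$ is dominant, and its fibre over a point $Y$ of the image has dimension $[Y,Y]+\dim\{s\mid X(s)\cong Y\}$. Taking $Y$ general proves the lemma.

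\medskip

By Drozd's theorem, $B$ is either tame or wild; see \cite{Dro}. A wild algebra has a family of pairwise non-isomorphic indecomposable modules over the affine plane. Recall that a {\it generic module} is an infinite dimensional indecomposable module whose length over its endomorphism ring, called its {\it endolength}, is finite; this ring is then local. We quote the following theorem of Crawley-Boevey; see \cite[Sections 4 and 5]{CB2}, and also \cite{CB1}.

\begin{Theo}\label{CB}
Let $B$ be tame. Then $B$ has only finitely many generic modules of each endolength. Each of them can be written as $H\otimes k(x)$, where $H$ is a $B$-$k[x,f^{-1}]$-bimodule, for some non-zero polynomial $f$, which is free on the right of rank equal to the endolength. Set
$$S_H=\{\lambda\in k\mid f(\lambda)\ne0\},\qquad H[m](\lambda)=H/H(x-\lambda)^m\quad(\lambda\in S_H).$$
The bimodules can be chosen with the following properties.
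\begin{enumerate}[$(1)$]
\item For each $H$, the modules $H[m](\lambda)$ with $m\ge1$ and $\lambda\in S_H$ are indecomposable and pairwise non-isomorphic, and there are almost split sequences
$$0\to H[m](\lambda)\to H[m-1](\lambda)\oplus H[m+1](\lambda)\to H[m](\lambda)\to0.$$
\item In each dimension, all but finitely many indecomposable modules are isomorphic to some $H[m](\lambda)$.
\end{enumerate}
\end{Theo}

Let $\cG(B)$ be a set of such bimodules, one for each generic module, and let $g_B(d)$ be the number of those of rank $d$. We regard $H[m]$ as a family over $S_H$, and write $H$ for $H[1]$. The number of one-parameter families in dimension $d$ is
$$\mu_B(d)=\textstyle\sum_{r\mid d}\,g_B(r).$$
The algebra $B$ is {\it domestic} if and only if $\cG(B)$ is finite, and is of {\it polynomial growth} if and only if $\mu_B$ is bounded by a polynomial; see \cite[Section 5]{CB2}.

\medskip

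We record two consequences of this theorem.

\begin{Lemma}\label{tubes}
Let $B$ be tame, and let $H,H'\in\cG(B)$.
\begin{enumerate}[$(1)$]
\item For every $m\ge1$, we have $h(H[m],H[m])=e(H[m])-m$.
\item If $\langle H[m]\rangle=\langle H'[m']\rangle$, then $H=H'$ and $m=m'$.
\end{enumerate}
\end{Lemma}

\noindent{\it Proof.} (1) Fix $\lambda\in S_H$, and put $N=H[m](\lambda)$ and $L=\Hom_k(N,k)\otimes_BH$. Then $L$ is a finitely generated $k[x,f^{-1}]$-module, say of rank $\rho$. By adjunction,
$$[H[i](\lambda'),N]=\dim_k L/L(x-\lambda')^i.$$
Hence the minimum of $[H[m](\lambda'),N]$ over $\lambda'\in S_H$ is $m\rho$. Moreover, the numbers $c_i=[H[i](\lambda),N]$ satisfy $c_0=0$, and $c_i-c_{i-1}=\rho$ for large $i$. Applying $\Hom_B(-,N)$ to the almost split sequences shows that $2c_i-c_{i-1}-c_{i+1}$ is $1$ for $i=m$ and is $0$ for the other $i\ge1$. Thus $c_i-c_{i-1}=\rho+1$ for $1\le i\le m$, and so $[N,N]=m\rho+m$. It remains to minimize over $\lambda$.

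(2) By (1), we have $m=m'$. The orbits of each family cover a dense open subset of the common variety. Since $p(H[m])=1$, the two families share infinitely many isomorphism classes. Passing to the mouths of the tubes, we see that the constructible set $\{(\lambda,\lambda')\mid H(\lambda)\cong H'(\lambda')\}$ is infinite. Its two projections are injective, so it contains a curve dominating both factors. Over a finite extension of the function field of this curve, $H$ and $H'$ become isomorphic. As a $B$-module, the resulting module is a finite direct sum of copies of $H\otimes k(x)$, and also of copies of $H'\otimes k(x)$. By the Krull-Schmidt theorem, these generic modules are isomorphic. This proves the lemma.

\medskip

{\sc Remark.} Let $\ind(d,e)$ be the constructible set of indecomposable $X\in\rep_d(B)$ with $[X,X]=e$. By the above results, $B$ is tame if and only if $\dim\ind(d,e)\le d^2-e+1$ for all $d,e$. In this case, $\mu_B(d)$ is the number of irreducible components attaining this bound, summed over all $e$. Consequently, tameness and the functions $\mu_B$ and $g_B$ are unchanged when $k$ is replaced by a larger algebraically closed field.

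\section{Reduction of families}

In this section and the next, $\cO$ is a complete discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field $k$. We denote by $F$ its field of fractions, and by $K$ an algebraic closure of $F$. We fix an $\cO$-algebra $\Lambda$ which is free of finite rank, and put
$$A=\Lambda\otimes_\cO K,\qquad B=\Lambda\otimes_\cO k.$$
Replacing $\cO$ by its integral closure in a finite extension of $F$ changes neither $A$ nor $B$. We refer to this as {\it enlarging} $\cO$.

A {\it lattice} is a point $M\in\rep_n(A)$ which maps $\Lambda$ into $M_n(\cO)$, possibly after enlarging $\cO$. It has a {\it reduction} $\bar M\in\rep_n(B)$. The symbol $[M,N]$ always refers to $A$-modules, so that
$$[M,N]\le[\bar M,\bar N]\eqno{(*)}$$
for all lattices $M,N$. For a stable variety $Z\subseteq\rep_n(A)$, let $\red(Z)$ be the set of reductions of the lattices in $Z$. After enlarging $\cO$, the variety $Z$ is defined over $F$. We then denote by $\cO[Z]$ the $\cO$-subalgebra of $F[Z]$ generated by the matrix entries of the elements of $\Lambda$. This is a domain of finite type over $\cO$.

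\medskip

We begin with some standard commutative algebra.

\begin{Lemma}\label{reduction}
Let $Z\subseteq\rep_n(A)$ be a stable variety, with a dense open subset $U$.
\begin{enumerate}[$(1)$]
\item The set $\red(Z)$ is non-empty, closed and $\GL_n(k)$-stable, and all its irreducible components have dimension $\dim Z$.
\item The points of $\red(Z)$ correspond to the maximal ideals of $\cO[Z]$ containing $\pi$, and these have height $\dim Z+1$.
\item Every point of $\red(Z)$ is the reduction of a lattice in $U$.
\end{enumerate}
\end{Lemma}

\noindent{\it Proof.} Enlarging $\cO$, we find a non-zero $u\in\cO[Z]$ vanishing on $Z\setminus U$. The reduction of a lattice in $Z$ clearly defines a maximal ideal containing $\pi$. Conversely, let $\mathfrak m$ be such an ideal. By the dimension formula \cite[(15.6)]{Mat}, its height is $\dim Z+1$. Choose a prime $\mathfrak q\subset\mathfrak m$ maximal with $\pi u\notin\mathfrak q$. Then $\mathfrak m/\mathfrak q$ has height one. By the dimension formula again, the field of fractions of $\cO[Z]/\mathfrak q$ is finite over $F$. A valuation ring of this field with centre $\mathfrak m/\mathfrak q$ dominates $\cO$, and hence is the integral closure of $\cO$, since $\cO$ is complete. We obtain a lattice in $U$ whose reduction is $\mathfrak m$. This gives (2) and (3).

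In particular, $\red(Z)$ is the variety of $\cO[Z]/(\pi)$. Its components have dimension $\dim Z$, by the principal ideal theorem and the dimension formula. It is stable because $\GL_n(\cO)\to\GL_n(k)$ is onto. Finally, since $\Lambda$ is finite over $\cO$, every $A$-module is isomorphic to a lattice, so $\red(Z)$ is non-empty. This proves the lemma.

\medskip

Let $W$ be an irreducible component of $\red(Z)$. It is a stable variety. Call a point $E\in W$ {\it general} if it lies on no other component and $[E,E]=e(W)$. Such points form a dense open $\GL_n(k)$-stable subset of $W$. The next argument is adapted from \cite[(2.1)]{Rib}.

\begin{Lemma}\label{ribet}
Let $M\in Z$ be a lattice whose reduction $E$ is a general point of $W$. If $E\cong E_1\oplus\cdots\oplus E_r$, then $M\cong M_1\oplus\cdots\oplus M_r$ for some lattices $M_i$ with $\bar M_i=E_i$.
\end{Lemma}

\noindent{\it Proof.} Enlarge $\cO$ so that $M$ is defined over it, and let $\Gamma$ be the endomorphism ring of the $\Lambda$-module $\cO^n$ given by $M$. Then $\Gamma/\pi\Gamma$ is a subalgebra of $\End_B(E)$, and its complete sets of orthogonal idempotents lift to $\Gamma$. It thus suffices to show that it contains every idempotent of $\End_B(E)$. After a change of basis, such an idempotent is the first projection of a block decomposition $E=E'\oplus E''$. Write accordingly
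$$M=\begin{pmatrix}M'&\beta\\ \gamma&M''\end{pmatrix},\qquad \beta\equiv0,\quad\gamma\equiv0\pmod\pi.$$

Suppose that $\beta=\pi^m\beta'$ with $m\ge1$. Conjugating by ${\rm diag}(\pi^{-m},1)$ gives a lattice in $Z$ with reduction
$$Y=\begin{pmatrix}E'&\bar\beta'\\ 0&E''\end{pmatrix}.$$
The orbit closure of $Y$ is an irreducible subset of $\red(Z)$ containing $E$, so it lies in $W$. Since the orbit of $E$ has maximal dimension in $W$, we get $Y\cong E$. Comparing the dimensions of the spaces of morphisms from $E''$, we see that $0\to E'\to Y\to E''\to0$ splits. Hence $\bar\beta'=E'\bar\theta-\bar\theta E''$ for some matrix $\theta$ over $\cO$. Conjugating $M$ by $\left(\begin{smallmatrix}1&\pi^m\theta\\0&1\end{smallmatrix}\right)$ now makes $\beta$ divisible by $\pi^{m+1}$.

Since $\cO$ is complete, repeating this step achieves $\beta=0$. The same procedure with lower triangular matrices keeps $\beta=0$ and achieves $\gamma=0$. All the conjugations applied to $M$ are congruent to the identity modulo $\pi$. Therefore, the given idempotent lifts to $\Gamma$. This proves the lemma.

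\medskip

When $B$ is tame, we can now describe $W$.

\begin{Prop}\label{component}
Let $B$ be tame. Let $X$ be a family of $A$-modules over an irreducible variety $T$, in which each isomorphism class occurs only finitely often and each member is a direct sum of $N$ indecomposable modules. Put $Z=\langle X\rangle$, and let $W$ be an irreducible component of $\red(Z)$. Then $\dim T\le N$. If $\dim T=N$, then $e(W)=e(Z)$ and
$$W=\langle H_1[m_1]\oplus\cdots\oplus H_N[m_N]\rangle$$
for some $H_i\in\cG(B)$ and $m_i\ge1$.
\end{Prop}

\noindent{\it Proof.} We have $e(W)\ge e(Z)$ by $(*)$. Hence, by Lemmas \ref{param} and \ref{reduction}(1),
$$p(W)=\dim T+e(W)-e(Z)\ge\dim T.$$
By Lemma \ref{reduction}(3), each point of $W$ is the reduction of a lattice isomorphic to a member of $X$. By Lemma \ref{ribet}, a general point of $W$ has at most $N$ indecomposable summands. In view of Theorem \ref{CB}(2), the general points are covered by the orbits of finitely many families $E=E_1\oplus\cdots\oplus E_r$, where $r\le N$ and each $E_i$ is a single module or a family $H[m]$. The orbits of one such family $E$ cover a dense subset of $W$. Let $S$ be its base, and let $S'$ be the closed subset of those $s\in S$ with $E(s)\in W$. Lemma \ref{param} gives
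$$\dim T\le p(W)\le\dim S'\le\dim S\le r\le N.$$
If $\dim T=N$, then all these numbers are equal. Thus $e(W)=e(Z)$, each $E_i$ is of the form $H[m]$, and $S'=S$ since $S$ is irreducible. This proves the proposition.

\medskip

The case $N=1$ excludes two-parameter families of pairwise non-isomorphic indecomposable $A$-modules. So we have the theorem of Geiss in our setting; compare \cite{Gei, CB3}.

\begin{Cor}\label{geiss}
If $B$ is tame, then so is $A$.
\end{Cor}

\section{Uniqueness of liftings}

Our aim in this section is to show that distinct members of $\cG(A)$ give distinct members of $\cG(B)$ in Proposition \ref{component}. Everything rests on the following statement, in which $B$ need not be tame.

\begin{Prop}\label{unique}
Let $\delta:0\to H\to E\to H\to0$ be an almost split sequence of $B$-modules, with $H\in\rep_d(B)$ and $e=[H,H]$. Let $M$ be a lattice with $\bar M=H$ and $[M,M]=e$. Suppose that a stable variety $Z\subseteq\rep_d(A)$ satisfies the following conditions.
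\begin{enumerate}[$(1)$]
\item $H\in\red(Z)$.
\item $\dim Z\ge d^2-e+1$.
\item $[X,M]\ge e-1$ for every $X\in Z$.
\end{enumerate}
Then $M\in Z$.
\end{Prop}

\noindent{\it Proof.} Enlarge $\cO$ so that $M$ and $Z$ are defined over it. Fix a basis of $\Lambda$, and let $y_1,\ldots,y_q\in\cO[Z]$ be the entries of the matrices $X(a)-M(a)$, where $a$ runs over the basis and $X$ is the variable point of $Z$. They generate $\cO[Z]$. The maximal ideal corresponding to $H$ is $\mathfrak m=(\pi,y_1,\ldots,y_q)$.

The cocycles of $H$ whose class lies in $k\delta$ form a subspace $C$ of $k^q$, of dimension $c=d^2-e+1$. Number the coordinates so that the first $c$ of them are linearly independent on $C$. By Condition (2) and Lemma \ref{reduction}(2), the height of $\mathfrak m$ is at least $c+1$. By Krull's height theorem, there is a prime $\mathfrak q\subset\mathfrak m$ containing $y_1,\ldots,y_c$ such that the local domain $(\cO[Z]/\mathfrak q)_{\mathfrak m}$ has dimension one. We claim that $\mathfrak q$ contains all the $y_i$. Granting this, $\cO[Z]/\mathfrak q$ is a one-dimensional quotient of $\cO$, and hence equals $\cO$. The point of $Z$ which it defines is $M$, as required.

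Suppose that the claim is false. Choose a discrete valuation ring $\cO'$ dominating $(\cO[Z]/\mathfrak q)_{\mathfrak m}$, with uniformizer $\varpi$ and residue field $k'$. The homomorphism $\cO\to\cO'$ is local, though possibly not injective. Let $X,N:\Lambda\to M_d(\cO')$ be the representations given by $\cO[Z]\to\cO'$ and by $M$, respectively. Both reduce to $H'=H\otimes k'$, and they are distinct. Thus
$$X=N+\varpi^m\tilde\eta,$$
where $m\ge1$ and the reduction $\eta$ of $\tilde\eta$ is non-zero. Since $X$ and $N$ are multiplicative, $\eta$ is a cocycle of $H'$. Its first $c$ coordinates vanish.

Condition (3) says that certain minors of the linear system defining $\Hom(X,M)$ vanish on $Z$. They vanish then in $\cO[Z]$, and so in $\cO'$. Therefore, $\Hom(X,N)$ has rank at least $e-1$ over $\cO'$. Being the kernel of a map between free modules, it is a direct summand of $M_d(\cO')$. So its reduction is a subspace $V$ of $\End(H')$ of codimension at most one.

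Next, the linear map $\theta\mapsto(M(a)\theta-\theta M(a))_a$ on $M_d(\cO)$ has the same rank over $K$ as over $k$, because $[M,M]=e$. Its non-zero elementary divisors are thus units, and its kernel commutes with every change of rings. In particular, every endomorphism of $N$ modulo $\varpi^m$ lifts to an endomorphism of $N$.

Let $\gamma\in V$ be the reduction of $u\in\Hom(X,N)$. Modulo $\varpi^m$, the map $u$ is an endomorphism of $N$. Hence $u=v+\varpi^m\theta$, with $v\in\End(N)$ and $\theta\in M_d(\cO')$. Substituting this in $uX(a)=N(a)u$, dividing by $\varpi^m$ and reducing, we obtain
$$\gamma\,\eta(a)=H'(a)\bar\theta-\bar\theta H'(a).$$
That is, $V$ annihilates the class of $\eta$. By Lemma \ref{socle}, this class lies in $k'\delta$, so $\eta\in C\otimes k'$. As its first $c$ coordinates vanish, $\eta=0$, which is absurd. This proves the proposition.

\medskip

{\sc Remark.} The almost split sequence cannot be dispensed with. Let $Q$ be the Kronecker quiver and $\Lambda=\cO Q\otimes_\cO\cO[y]/(y^2-\pi y)$. Then $A\cong KQ\times KQ$ has two families of two-dimensional indecomposable modules, and they have the same reduction. Take for $M$ a lattice in the first family with indecomposable reduction $H$, and for $Z$ the variety of the second. Then $[M,M]=[H,H]=1$ and Conditions (1) to (3) hold, but $M\notin Z$.

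\medskip

We can now establish our main theorem.

\begin{Theo}\label{main}
If $B$ is tame, then $A$ is tame, and there exists an injective map $\cG(A)\to\cG(B):G\mapsto G^\circ$ which preserves ranks and satisfies
$$h(G_1^\circ,G_2^\circ)=h(G_1,G_2)$$
for all $G_1,G_2\in\cG(A)$. In particular, $g_A(d)\le g_B(d)$ and $\mu_A(d)\le\mu_B(d)$ for every $d\ge1$.
\end{Theo}

\noindent{\it Proof.} By Corollary \ref{geiss}, $A$ is tame. The set $\cG(A)$ is countable, and each of its members has only finitely many possible images. By K\"onig's lemma, it is enough to construct the map on a finite set of distinct members $G_1,\ldots,G_N$.

Put $Z_i=\langle G_i\rangle$ and $Z=\langle G_1\oplus\cdots\oplus G_N\rangle$. Let $T^\circ$ be the dense open set of those $t\in S_{G_1}\times\cdots\times S_{G_N}$ which satisfy the following conditions.
\begin{enumerate}[(a)]
\item $[G_i(t_i),G_i(t_i)]=e(G_i)$, and $[G_i(t_i),G_j(t_j)]=h(G_i,G_j)$ for $i\ne j$.
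\item $G_i(t_i)\notin Z_j$ whenever $Z_i\not\subseteq Z_j$.
\end{enumerate}
The modules $\bigoplus_i G_i(t_i)$ with $t\in T^\circ$ have endomorphism algebras of dimension $e(Z)$, and their orbits cover a dense open subset $U$ of $Z$.

Choose a component $W$ of $\red(Z)$. By the Krull-Schmidt theorem, Proposition \ref{component} applies to $G_1\oplus\cdots\oplus G_N$. It gives $e(W)=e(Z)$ and $W=\langle E_1\oplus\cdots\oplus E_N\rangle$, where $E_i=H_i[m_i]$. Let $S^\circ$ be the dense open set of those $s\in S_{H_1}\times\cdots\times S_{H_N}$ such that $\bigoplus_iE_i(s_i)$ is a general point of $W$ and the $E_i(s_i)$ satisfy the analogue of (a).

Let $s\in S^\circ$. By Lemmas \ref{reduction}(3) and \ref{ribet}, there are lattices $M_i$ with $\bar M_i=E_i(s_i)$, whose direct sum is isomorphic to $\bigoplus_iG_i(t_i)$ for some $t\in T^\circ$. The $N$ non-zero modules $M_i$ are then isomorphic to the $G_i(t_i)$ up to a permutation. Some permutation occurs for a dense set of points $s$. After renumbering the $E_i$, we thus have
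$$\bar M_i=E_i(s_i),\qquad M_i\cong G_i(t_i),\qquad i=1,\ldots,N,$$
for a dense set of points $s\in S^\circ$, with $t$ and the $M_i$ depending on $s$. Since $\red(Z_i)$ is closed, it contains every member of $E_i$.

From now on, fix one of these points $s$. By $(*)$, we have $[M_i,M_j]\le[\bar M_i,\bar M_j]$. Summed over all $i$ and $j$, the two sides give $e(Z)$ and $e(W)$, so equality holds in each case. Therefore,
$$e(E_i)=e(G_i),\qquad h(E_i,E_j)=h(G_i,G_j)\quad(i\ne j).$$
Since every member of $E_i$ is the reduction of a lattice in $Z_i$, we also have $h(G_i,G_i)\le h(E_i,E_i)$. By Lemma \ref{tubes}(1), this reads $e(G_i)-1\le e(E_i)-m_i$. Hence $m_i=1$ and $h(E_i,E_i)=h(G_i,G_i)$. Thus $G_i\mapsto H_i$ preserves the ranks and all the numbers $h$.

It remains to prove injectivity. Assume that $H_i=H_j=H$ with $i\ne j$. Let $d$ be the rank of $H$, and put $e=e(H)$. The module $\bar M_i=H(s_i)$ is both end terms of an almost split sequence, and $[M_i,M_i]=[\bar M_i,\bar M_i]=e$. Being a member of $E_j$, it lies in $\red(Z_j)$. Since $e(G_i)=e(G_j)=e$, Lemma \ref{param} gives
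$$\dim Z_i=\dim Z_j=d^2-e+1.$$
Finally, every $X\in Z_j$ satisfies
$$[X,M_i]\ge h(G_j,G_i)=h(H,H)=e-1.$$
By Proposition \ref{unique}, $M_i\in Z_j$, and so $G_i(t_i)\in Z_j$. Condition (b) yields $Z_i\subseteq Z_j$, and hence $Z_i=Z_j$. This contradicts Lemma \ref{tubes}(2), and proves the theorem.

\section{Degenerations of algebras}

Let $R$ be a commutative noetherian ring, and let $\Lambda$ be an $R$-algebra which is finitely generated as an $R$-module. For a prime ideal $\mathfrak p$, we denote by $\Lambda(\mathfrak p)$ the algebra obtained by extending scalars to an algebraic closure of the residue field at $\mathfrak p$. We first remove from Theorem \ref{main} the assumptions on the base and on flatness.

\begin{Theo}\label{base}
Let $\mathfrak q\subseteq\mathfrak p$ be prime ideals of $R$. If $\Lambda(\mathfrak p)$ is tame, then so is $\Lambda(\mathfrak q)$, and for every $d\ge1$, we have
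$$g_{\Lambda(\mathfrak q)}(d)\le g_{\Lambda(\mathfrak p)}(d)\quad\mbox{ and }\quad\mu_{\Lambda(\mathfrak q)}(d)\le\mu_{\Lambda(\mathfrak p)}(d).$$
\end{Theo}

\noindent{\it Proof.} We may assume that $\mathfrak q\ne\mathfrak p$. The local domain $(R/\mathfrak q)_{\mathfrak p}$ is dominated by a discrete valuation ring $\cO$; see \cite[(7.1.7)]{EGA}. We may take $\cO$ complete with algebraically closed residue field; see \cite[(29.1)]{Mat}. The quotient of $\Lambda\otimes_R\cO$ by its torsion ideal is free of finite rank. Let $A$ and $B$ be its fibres as in Section 2. Then $A$ is a scalar extension of $\Lambda(\mathfrak q)$, while $B$ is a quotient of a scalar extension of $\Lambda(\mathfrak p)$. A quotient of a tame algebra is tame, and its generic modules are generic modules of the same endolength over that algebra. Theorem \ref{main} and the remark at the end of Section 1 now give the result.

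\medskip

Let $A$ and $B$ be algebras over an algebraically closed field $k$. We say that $A$ {\it degenerates} to $B$ if there is a module-finite algebra $\Lambda$ over the coordinate ring of an irreducible affine variety, whose fibre at some closed point is $B$ and whose geometric generic fibre is a scalar extension of $A$. This is the case when $B$ lies in the closure of the orbit of $A$ in the variety of algebra structures, as in \cite{Gab, Gei}. It also allows the dimension to jump, as in \cite{CB3}. Theorem \ref{base} immediately answers the questions of the introduction.

\begin{Cor}\label{growth}
Let $A$ degenerate to a tame algebra $B$. Then $\mu_A(d)\le\mu_B(d)$ for all $d$. Moreover, the following statements hold.
\begin{enumerate}[$(1)$]
\item If $B$ is domestic with $n$ generic modules, then $A$ is domestic with at most $n$ generic modules.
\item If $B$ is of polynomial growth, then so is $A$, with the same bounding polynomial.
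\end{enumerate}
\end{Cor}

Taking $R=\mathbb Z$, we can compare different characteristics.

\begin{Cor}
Let $\Lambda$ be a ring whose additive group is finitely generated. If $\Lambda\otimes\overline{\mathbb F}_p$ is domestic, or of polynomial growth, for a single prime $p$, then so is $\Lambda\otimes\overline{\mathbb Q}$.
\end{Cor}

Our last application gives a bound which can be read from a presentation. Let $Q$ be a finite quiver, and give each arrow an integer weight. The weight of a path is the sum of the weights of its arrows. For an ideal $I$ of $kQ$, let ${\rm in}(I)$ be the ideal generated by the components of least weight of the non-zero elements of $I$.

\begin{Prop}
Let $A=kQ/I$ with $I$ admissible, and put $B=kQ/{\rm in}(I)$. If $B$ is tame, then $A$ is tame and $g_A(d)\le g_B(d)$ for all $d$. In particular, if $B$ is a quotient of a finite dimensional string algebra $C$, then $g_A(d)$ is at most the number of bands of $C$ of length $d$, taken up to rotation and inversion.
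\end{Prop}

\noindent{\it Proof.} Put $\cO=k[[\pi]]$ and $F=k((\pi))$. Consider the homomorphism $\cO Q\to A\otimes_kF$ which fixes the vertices and sends an arrow $\alpha$ of weight $w$ to $\pi^{-w}\alpha$. Its image $\Lambda$ is finite over $\cO$, since $I$ is admissible, and $\Lambda\otimes_\cO F=A\otimes_kF$. Let $r=\sum_{j\ge m}r_j\in I$, where $r_j$ has weight $j$. Then $\sum_j\pi^{j-m}r_j$ is sent to zero, so $r_m$ vanishes in $\Lambda/\pi\Lambda$. Thus $\Lambda/\pi\Lambda$ is a quotient of $B$, and Theorem \ref{base} gives the first statement. By \cite{BuR}, a string algebra is tame, and its one-parameter families of homogeneous tubes correspond to its bands, the modules at the mouths having the length of the band as their dimension. This proves the proposition.

\medskip

{\sc Remark.} If every arrow has weight one, then $B$ is the graded algebra associated with the radical filtration of $A$. Hence $A$ is domestic, or of polynomial growth, whenever this graded algebra is. Our inequalities can be strict, since $k^4$ degenerates to $k[x,y]/(x^2,y^2)$. Finally, Theorem \ref{base} compares a point with its generizations only. It does not decide whether the tame algebras form a Zariski open set, a question discussed in \cite{Kas}.

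\end{document}
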